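\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corone}{Corollary 1}
\newtheorem*{cortwo}{Corollary 2}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathscr I}
\newcommand{\J}{\mathscr J}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\ac}{\mu_{\rm ac}}

\begin{document}

\title[Rate functions and post-critical measures]{Large deviation rate functions and post-critical measures for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the large deviation rate function of a topologically exact interval map from entropy, Lyapunov exponents and the statistics of the critical orbits. The critical points may be flat, with no restriction on their recurrence, or non-flat and slowly recurrent. In the flat case this determines all the zeros of the rate function. For almost every non-regular quadratic map we show that the rate function is the Lyapunov exponent minus the entropy, and that the Large Deviation Principle holds also with respect to the absolutely continuous invariant measure. We construct Collet-Eckmann quadratic maps for which the latter principle fails, answering a question of Chung, Rivera-Letelier and Takahasi.
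\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to X$ be a continuous map of a compact interval. The statistics of the first $n$ points of an orbit are recorded by the empirical mean
$$\delta_x^n=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}.$$
It belongs to the space $\M$ of Borel probability measures on $X$, which carries the weak* topology. Given a finite Borel measure $m$ on $X$, {\it the Large Deviation Principle} (LDP) {\it holds with respect to $m$} if there is a lower semi-continuous {\it rate function} $I\colon\M\to[0,\infty]$ such that
\begin{align}
\liminf_{n\to\infty}\frac1n\log m\{x\colon\delta_x^n\in\mathcal G\}&\geq-\inf_{\mathcal G}I\quad\text{for all open }\mathcal G\subset\M,\label{low}\\
\limsup_{n\to\infty}\frac1n\log m\{x\colon\delta_x^n\in\mathcal K\}&\leq-\inf_{\mathcal K}I\quad\text{for all closed }\mathcal K\subset\M.\label{up}
\end{align}
See \cite{DZ} for the general theory. The two natural choices of $m$ are the Lebesgue measure $|\cdot|$ and an absolutely continuous invariant probability measure, or {\it acip}.

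Write $\M(f)$ for the set of invariant measures in $\M$. For a $C^1$ map and $\nu\in\M(f)$, let $h(\nu)$ be the entropy and $\chi(\nu)=\int\log|Df|d\nu$ the Lyapunov exponent. Put
$$G(\nu)=\chi(\nu)-h(\nu)\ \text{ for }\nu\in\M(f),\qquad G(\nu)=\infty\ \text{ otherwise.}$$
For smooth transitive uniformly expanding maps the LDP holds for both choices of $m$, with rate function $G$ \cite{Kif,OP,You}. In the presence of critical points $G$ need not be lower semi-continuous, because $\chi$ need not be \cite{BK}. One then considers
\begin{equation}\label{reg}
\I(\mu)=\sup_{\mathcal G\ni\mu}\inf_{\mathcal G}G,
\end{equation}
where $\mathcal G$ runs over the open neighborhoods of $\mu$. Building on \cite{Chu,CT1}, Chung, Rivera-Letelier and Takahasi \cite{CRT} proved the LDP with respect to the Lebesgue measure, with rate function $\I$, for all topologically exact maps with H\"older derivative and non-flat critical points. Chung and Takahasi \cite{CT2} did so for $S$-unimodal maps with a non-recurrent flat critical point of polynomial or logarithmic order. Takahasi and Tsujii \cite{TT} treated renormalizable $S$-unimodal maps.

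These results leave two problems open. The first is to evaluate \eqref{reg}, and in particular to find the zeros of $\I$, since they decide which deviations are exponentially rare. For the maps in \cite{CT2} it is known that the accumulation points of the empirical means of the critical point are zeros. The whole set of zeros is determined there only when the omega-limit set of the critical point is uniquely ergodic. The second problem concerns the choice of $m$. The LDP with respect to the acip was proved in \cite{CT1} for a positive measure set of quadratic maps. It is asked in \cite[Sect.1.2]{CRT} whether it holds for every Collet-Eckmann quadratic map, or whether some parameters must be excluded. This paper addresses both problems.

Unless stated otherwise $X=[0,1]$. We call $f$ {\it admissible} if:
\begin{itemize}
\item[-] $f$ has a H\"older continuous derivative, and $\Crit=\{Df=0\}$ is finite;
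\item[-] on $X\setminus\Crit$, $f$ is $C^3$ and its Schwarzian derivative $Sf$ is bounded from above;
\item[-] $f$ is topologically exact, that is, each non-degenerate interval is mapped onto $X$ by some iterate.
\end{itemize}
For $c\in\Crit$ put $c_j=f^j(c)$, and let $d(x)$ be the distance from $x$ to $\Crit$. The point $c$ is {\it non-flat of order $\ell_c>1$} if $|f(x)-f(c)|=|\xi(x)|^{\ell_c}$ near $c$ for some $C^3$ diffeomorphism $\xi$. It is {\it flat} if $|Df(x)|=O(|x-c|^N)$ for every $N$. It is {\it tame} if it has a neighborhood $V$ such that, for every $\gamma\in(0,1)$, there is $C_\gamma$ with
\begin{equation}\label{tame}
\sup_{T}|Df|\leq C_\gamma\left(\frac{|f(T)|}{|T|}\right)^{1-\gamma}\quad\text{for all non-degenerate intervals }T\subset V.
\end{equation}
Non-flat critical points are tame, and so are all critical points of $C^\infty$ maps (Lemma \ref{tamelem}). Following a condition of Tsujii \cite{Tsu}, we call $c$ {\it slowly recurrent} if $c_j\notin\Crit$ for all $j\geq1$ and
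$$\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\sum_{1\leq j\leq n,\ d(c_j)<\eta}|\log d(c_j)|=0.$$
Finally, $c$ is {\it generic for $\nu$} if $\delta_c^n\to\nu$.

The accumulation points of $\{\delta_c^n\}_{n\geq1}$ are the {\it post-critical measures} of $c$. Let $\mathcal P_c\subset\M(f)$ be their closed convex hull. Given non-negative weights $\theta=(\theta_c)_{c\in\Crit}$, define
\begin{equation}\label{J}
\J_\theta(\mu)=\inf\Big\{p_0G(\nu_0)+\sum_{c\in\Crit}p_c\theta_c\chi(\nu_c)\Big\}.
\end{equation}
The infimum is over all convex combinations $\mu=p_0\nu_0+\sum_cp_c\nu_c$ with $\nu_0\in\M(f)$ and $\nu_c\in\mathcal P_c$. It equals $\infty$ if $\mu\notin\M(f)$. We write $\J_0$ when all the weights vanish.

\begin{theorema}
Let $f$ be admissible. In each of the following cases the LDP holds with respect to the Lebesgue measure, and the rate function $\I$ is as indicated.
\begin{itemize}
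\item[(i)] If every critical point is flat and tame, then $\I=\J_0$.
\item[(ii)] If every critical point is non-flat and slowly recurrent, then $\I=\J_\theta$ with $\theta_c=1/\ell_c$.
\item[(iii)] If every critical point is generic for a measure $\nu$ with $h(\nu)=\chi(\nu)$, then $\I=G$.
\end{itemize}
\end{theorema}

Thus an orbit can realize a post-critical measure $\nu$ at the exponential cost $\chi(\nu)/\ell_c$, with $\ell_c=\infty$ in the flat case, and nothing else improves on the classical cost $G$. The new content of the theorem lies in the formulas; in case (ii) the existence of the LDP is contained in \cite{CRT}. In (i) there is no assumption on the critical orbits. In (iii) there is none on the order of the critical points or on their speed of recurrence.

\begin{corone}
In case {\rm(i)}, $\I(\mu)=0$ if and only if $\mu$ lies in the convex hull of $\{G=0\}\cup\bigcup_c\mathcal P_c$. Suppose in addition that $f$ is $S$-unimodal with a non-recurrent critical point $c$. Then the set of zeros is the convex hull of $\{\ac\}\cup\mathcal P_c$ if $f$ has an acip $\ac$, and is $\mathcal P_c$ otherwise.
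\end{corone}

Here $S$-unimodal means that $f$ has negative Schwarzian derivative and exactly one critical point, which is an interior extremum. For such maps Corollary 1 completes \cite[Theorems B and C]{CT2}. As an illustration, take the flat maps
$$f_b(x)=1-2^{2^b}|x-1/2|^{|x-1/2|^{-b}}\qquad(b\geq1/\sqrt6)$$
of \cite{CT2}. Here $\mathcal P_c=\{\delta_0\}$, and Theorem A gives
$$\I(\mu)=G(\mu)-\mu(\{0\})\log Df_b(0).$$
For $f(x)=4x(1-x)$ it gives $\I(\mu)=G(\mu)-\mu(\{0\})\log2$.

We turn to the second problem. A unimodal map is {\it Collet-Eckmann} if $|Df^n(c_1)|$ grows exponentially in $n$.

\begin{theoremb}
Let $f$ be a topologically exact $C^3$ $S$-unimodal Collet-Eckmann map with a non-flat critical point $c$, and let $\ac$ be its acip. Assume that $c$ is generic for $\ac$, or that $c$ is slowly recurrent and generic for some ergodic measure. Then the LDP holds with respect to $\ac$, with the same rate function $\I$.
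\end{theoremb}

Let $q_a(x)=1-ax^2$, $0<a\leq2$. The parameter $a$ is {\it regular} if $q_a$ has an attracting periodic orbit. Theorems A and B, together with the work of Avila and Moreira \cite{AM1,AM2}, show that a typical non-regular quadratic map has the same large deviations as a uniformly expanding map.

\begin{cortwo}
For Lebesgue almost every non-regular $a$, the restriction of $q_a$ to the support of its acip satisfies the LDP with respect to both the acip and the Lebesgue measure. In both cases the rate function is $G$.
\end{cortwo}

In particular $h-\chi$ is upper semi-continuous for these maps. The next result shows that a null set of parameters really has to be excluded, so the question in \cite{CRT} has a negative answer.

\begin{theoremc}
There are uncountably many $a$ with the following properties. The map $q_a$ is topologically exact on $[1-a,1]$ and its critical point is non-recurrent, so that it is Collet-Eckmann. The LDP does not hold with respect to its acip. It fails even for the Birkhoff averages of one Lipschitz function.
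\end{theoremc}

For these maps the LDP with respect to the Lebesgue measure does hold, and so does the local large deviation estimate of Keller and Nowicki \cite{KN}.

Our results do not give a formula for non-flat critical points that recur fast. For these we obtain only $\J_0\leq\I\leq\J_\theta$ with $\theta_c=1/\ell_c$. The second inequality can be strict: for a quadratic map of Hofbauer and Keller \cite{HK}, $\I$ vanishes at a repelling fixed point \cite[Sect.1.2]{CRT}. Nor do we give a necessary and sufficient condition for the LDP with respect to the acip.

The main step towards Theorem A is the upper bound \eqref{up} with $\J_\theta$ in place of $I$. Unlike \cite{Chu,CRT,CT2}, we construct no horseshoe for it. We cut each orbit into blocks that follow critical orbits and a remaining part. The long blocks carry almost no entropy, and a Koebe argument shows that they do not contract. On the remaining part $\log|Df|$ can be replaced by a continuous function. That part is dominated in the limit by the measure $\mu$ under consideration, and $G$ is continuous on measures dominated by $\mu$. This restores the missing semi-continuity.

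The blocks are built from bound periods, which go back to Benedicks and Carleson \cite{BC}. The role of $\mathcal P_c$ was recognized in \cite{HK} for almost sure limits of empirical means. Splittings of a limit measure that account for a loss of entropy or exponent appear in Dobbs and Todd \cite{DT}, Buzzi, Crovisier and Sarig \cite{BCS}, and Delplanque and Li \cite{DL}. For the lower bound we rely on \cite{CRT}, and extend the construction of periodic orbits in \cite[Theorem B]{CT2} to recurrent critical points.

Sect.2 collects preliminary facts and gives a dual description of $\J_\theta$. The upper bound is proved in Sect.3. In Sect.4 we identify the rate function and obtain Theorem A and Corollary 1. The statements about acips are proved in Sect.5.

\section{Preliminaries for the upper bound}

In Sect.2--4, $f$ is admissible and $\Lambda=\max\{3,\sup|Df|\}$. We write $x_j=f^j(x)$ and $S_n\phi=\sum_{j<n}\phi\circ f^j$. The space $\M$ is metrized by
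$$\mathsf d(\nu,\nu')=\sup\Big\{\int\phi\, d\nu-\int\phi\, d\nu'\colon\phi\text{ is $1$-Lipschitz}\Big\}\leq1.$$

\subsection{Consequences of exactness}
Exactness excludes attracting periodic orbits. Hence no critical point is periodic, and $\chi\geq0$ on $\M(f)$ by \cite[Proposition A.1]{Riv}. With Ruelle's inequality \cite{Rue} this gives $0\leq G\leq\log\Lambda$ on $\M(f)$.

\begin{lemma}\label{exact}
\begin{itemize}
\item[(a)] For every $\varepsilon>0$ there is $N$ such that $f^N(T)=X$ for all intervals $T$ with $|T|\geq\varepsilon$.
\item[(b)] For every $\varepsilon>0$ there is $\delta\in(0,\varepsilon]$ such that $|T|\leq\varepsilon$ whenever $T$ is an interval and $|f^n(T)|\leq2\delta$ for some $n\geq0$.
\item[(c)] For every $\gamma>0$ there is $r>0$ such that $\#\{0\leq j<l\colon d(x_j)\leq r\}\leq\gamma l+\#\Crit$ for all $x$ and $l$.
\item[(d)] Each point of $\partial X$ lies on the forward orbit of a critical point.
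\end{itemize}
\end{lemma}
\begin{proof}
Item (a) follows from compactness. So does (b), because by (a) only $n<N$ has to be considered. For (c), the return time to a small neighborhood of a non-periodic point is large. For (d), each $z\in\partial X$ equals $f^N(y)$ for some $N\geq1$ and some interior point $y$. Then $Df^N(y)=0$.
\end{proof}

Let $\mathcal Z_n$ be the set of components of $X\setminus\bigcup_{j<n}f^{-j}(\Crit)$. An element of $\mathcal Z_n$ is determined by its {\it itinerary}, the sequence of the $n$ elements of $\mathcal Z_1$ that it visits. Let $X_0$ be the set of points whose orbits avoid $\Crit$. Its complement is countable.

\begin{lemma}\label{pressure}
The entropy is upper semi-continuous on $\M(f)$. For every continuous $\phi\colon X\to\mathbb R$,
$$\limsup_{n\to\infty}\frac1n\log\sum_{Z\in\mathcal Z_n}\sup_Ze^{S_n\phi}\leq\sup_{\nu\in\M(f)}\Big(h(\nu)+\int\phi\, d\nu\Big).$$
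\end{lemma}
\begin{proof}
By Lemma \ref{exact}(a), $\max_{Z\in\mathcal Z_n}|Z|\to0$. So $f$ is a continuous factor of the subshift generated by the itineraries, and the factor map is one-to-one over $X_0$. Since critical points are not periodic, $X_0$ has full measure for all invariant measures. The factor map therefore induces an entropy preserving homeomorphism between the spaces of invariant measures. Both assertions are standard for subshifts \cite{Wal}.
\end{proof}

The next lemma is a form of the Koebe Principle.

\begin{lemma}\label{koebe}
There are $\varepsilon_0>0$ and $C_0\geq0$ with the following property. Suppose that $f^n$ maps an interval $T\ni x$ diffeomorphically onto $[x_n-\delta,x_n+\delta]$, and that $|f^j(T)|\leq\varepsilon\leq\varepsilon_0$ for all $j<n$. Then
$$|Df^n(x)|\geq e^{-C_0\varepsilon^2n}\,2\delta/|T|.$$
If $Sf<0$, one can take $C_0=0$.
\end{lemma}
\begin{proof}
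The hyperbolic metric of $(u,v)$ has density $(v-u)/((y-u)(v-y))$. It is not contracted by diffeomorphisms with non-positive Schwarzian derivative \cite[Chapter IV]{MS}. Let $Sf\leq2k^2$ with $k>0$, and let $T'$ be an interval of length at most $\varepsilon$ without critical points. Fix $y_0\in T'$ and put $\tau(y)=\tan k(y-y_0)$. Then $S\tau=2k^2$, so $S(f\circ\tau^{-1})\leq0$. The distortion of $\tau$ on $T'$ is $1+O(\varepsilon^2)$. Hence $f\colon T'\to f(T')$ multiplies the hyperbolic metric by at least $e^{-C_0\varepsilon^2}$. Apply this $n$ times. The density is at least $4/|T|$ at $x$ and equals $2/\delta$ at $x_n$.
\end{proof}

\subsection{A dual description of $\J_\theta$}
Until the end of Sect.3 we work in one of two situations:
\begin{itemize}
\item[(I)] $f$ is any admissible map, and $\theta=0$;
\item[(II)] all critical points are non-flat and slowly recurrent, and $\theta_c=1/\ell_c$.
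\end{itemize}

\begin{lemma}\label{slow}
In situation {\rm(II)}, let $c\in\Crit$. Then $\log d(c_l)=o(l)$, the function $\chi$ is continuous on $\mathcal P_c$, and the pairs $(\delta_c^l,\frac1l\log|Df^{l-1}(c_1)|)$ accumulate only on the graph of $\chi|_{\mathcal P_c}$.
\end{lemma}
\begin{proof}
The first assertion is immediate from slow recurrence. Put $\psi_M=\max\{\log|Df|,-M\}$ and $g_M=\psi_M-\log|Df|$. The function $g_M\geq0$ is lower semi-continuous. For large $M$ it vanishes outside a small neighborhood of $\Crit$, on which it is at most a constant times $|\log d|$. So
$$\varepsilon_M=\limsup_{n\to\infty}\frac1nS_ng_M(c_1)\to0\quad\text{as }M\to\infty.$$
Lower semi-continuity gives $\int g_Md\nu\leq\varepsilon_M$ for all $\nu\in\mathcal P_c$. As $\psi_M$ is continuous, the other two assertions follow.
\end{proof}

Let $\mathcal C\subset\M\times[0,\infty)$ be the convex hull of the pairs $(\nu,\theta_c\chi(\nu))$ with $c\in\Crit$ and $\nu\in\mathcal P_c$. It is compact in both situations. Since $\chi$ is affine,
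\begin{equation}\label{J2}
\J_\theta(\mu)=\inf\{(1-p)G(\nu)+ps\},
\end{equation}
where $\mu=(1-p)\nu+p\nu'$ with $p\in[0,1]$, $\nu\in\M(f)$ and $(\nu',s)\in\mathcal C$. Let $\mathcal C_\varepsilon$ be the closed $\varepsilon$-neighborhood of $\mathcal C$ in $\M\times\mathbb R$ for the maximum metric. It is compact and convex.

\begin{lemma}\label{dual}
Let $\mu\in\M(f)$. The infimum in \eqref{J2} is attained. If $\kappa<\J_\theta(\mu)$, then the following holds for all small $\varepsilon>0$. For every continuous $\psi\geq\log|Df|$ there is a continuous $\phi$ such that $\int\phi\, d\mu>\kappa$ and
\begin{align}
h(\nu)+\int(\phi-\psi)d\nu&\leq0\quad\text{for all }\nu\in\M(f),\label{d1}\\
\int\phi\, d\nu&\leq s\quad\text{for all }(\nu,s)\in\mathcal C_\varepsilon.\label{d2}
\end{align}
\end{lemma}
It is essential that $\varepsilon$ does not depend on $\psi$.
\begin{proof}
Put $g(x)=G(\lim_n\delta_x^n)$ where this limit exists, and $g(x)=0$ elsewhere. This is a bounded Borel function. By the ergodic decomposition, $G(\nu)=\int g\,d\nu$ for all $\nu\in\M(f)$. Now $g$ can be approximated in $L^1(\mu)$ by continuous functions. Therefore $\lambda\mapsto\int g\,d\lambda$ is weak* continuous on the set of measures $\lambda$ with $0\leq\lambda\leq\mu$.

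Define $\J^\varepsilon(\mu)$ as in \eqref{J2}, with $\mathcal C_\varepsilon$ in place of $\mathcal C$. In every decomposition of $\mu$, the measure $\lambda=(1-p)\nu$ satisfies $0\leq\lambda\leq\mu$, and $(1-p)G(\nu)=\int g\,d\lambda$. Passing to convergent subsequences of almost minimizing decompositions, we see that the infimum in \eqref{J2} is attained and that $\J^\varepsilon(\mu)\to\J_\theta(\mu)$ as $\varepsilon\to0$. Take $\varepsilon$ with $\J^\varepsilon(\mu)>\kappa$.

Define $\J^{\varepsilon,\psi}$ on $\M$ in the same way as $\J^\varepsilon$, with $\int\psi\, d\nu-h(\nu)$ in place of $G(\nu)$. It is convex and bounded from below. By compactness and Lemma \ref{pressure} it is lower semi-continuous. Also $\J^{\varepsilon,\psi}(\mu)\geq\J^\varepsilon(\mu)>\kappa$. By the Hahn-Banach theorem it has a minorant $\nu\mapsto\int\phi\, d\nu$, with $\phi$ continuous, that exceeds $\kappa$ at $\mu$. The choices $p=0$ and $p=1$ give \eqref{d1} and \eqref{d2}.
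\end{proof}

\section{Proof of the upper bound}

We construct the blocks in Sect.\ref{sblock}. In Sect.\ref{slocal} we use them to estimate the measure of the set of points whose empirical means are close to a given measure.

\subsection{Decomposition into blocks}\label{sblock}
A {\it block} for $(x,n)$ will be an interval of integers $[j,j+l)\subset[0,n)$, equipped with a real number $\sigma$, its {\it cost}. Its {\it initial point} is $x_j$. It is {\it final} if $j+l=n$.

\begin{prop}\label{blocks}
Let $\varepsilon,\gamma>0$. There are an integer $L_0$ and a rule that assigns to each $x\in X_0$ and $n\geq1$ a family of pairwise disjoint blocks, with the following properties.
\begin{itemize}
\item[(a)] For every $L$ there is $\eta>0$, independent of $x$ and $n$, such that $d(x_j)\geq\eta$ whenever $j<n$ lies neither in a block of length at least $L$ nor in a final block.
\end{itemize}
For every $l\geq L_0$:
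\begin{itemize}
\item[(b)] each block $[j,j+l)$ satisfies $(\delta_{x_j}^l,\sigma/l)\in\mathcal C_\varepsilon$;
\item[(c)] each non-final block $[j,j+l)$ satisfies $|Df^l(x_j)|\geq e^{\sigma-\gamma l}$;
\item[(d)] the initial points of all blocks of length $l$, for all $x$ and $n$, meet at most $e^{\gamma l}$ elements of $\mathcal Z_l$;
\item[(e)] the cost of a block of length $l$ takes at most $\#\Crit$ values, and the initial points of those with cost $\sigma$ lie in a Borel set of measure at most $e^{\gamma l-\sigma}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof in situation {\rm(I)}]
All costs are $0$, so (e) is trivial.
\medskip

\noindent{\it Step 1: Definition of the blocks.}
Put $\Sigma=\Crit\cup\partial X$. Choose $r\leq\min\{\varepsilon/3,\varepsilon_0\}$ so small that $C_0r^2\leq\gamma/2$, distinct critical points are more than $2r$ apart, and Lemma \ref{exact}(c) holds for $\gamma/3$ and $2r$. By Lemma \ref{exact}(d) there is $l_0$ such that, for all $z\in\Sigma$ and $l\geq l_0$, the measure $\delta_z^l$ is within $\varepsilon/3$ of the convex hull of $\bigcup_c\mathcal P_c$. Fix an integer $P\geq12l_0/\varepsilon$ so large that
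\begin{equation}\label{count}
\sum_{m\leq4l/P}\binom lm(\#\Sigma)^m\leq e^{\gamma l/3}\quad\text{for all }l\geq P.
\end{equation}

Let $p(j)\in\{0,1,\ldots,\infty\}$ be the largest $p$ for which some $z\in\Sigma$ satisfies
$$|x_{j+i}-f^i(z)|\leq r\quad\text{for }0\leq i<p.$$
If $p(j)\geq P$, we call $[j,j+p(j))$ a {\it bound period}. The blocks are the maximal intervals of integers in $[0,n)$ that are covered by bound periods. If $x_j$ is within $r\Lambda^{-L}$ of $\Sigma$, then $p(j)\geq L$. This proves (a).
\medskip

\noindent{\it Step 2: Statistics of a block.}
Take a block of length $l\geq P$ and a minimal cover of it by bound periods, starting at $j_1<\cdots<j_m$. Minimality gives $j_{i+2}\geq j_i+P$, so $m\leq2l/P+2\leq4l/P$. Cut the block at these times. On each piece the orbit stays within $r$ of an initial segment of the orbit of a point of $\Sigma$. The pieces shorter than $l_0$ have total length at most $ml_0\leq\varepsilon l/3$. This proves (b).

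By \eqref{count} there are at most $e^{\gamma l/3}$ choices for the cutting times and the points of $\Sigma$. Given such a choice, the position of the orbit at each time is known up to $r$. The element of $\mathcal Z_1$ containing it is then determined, unless the known position is within $r$ of $\Crit$. In that case there are two possibilities. This happens at most $\gamma l/3+\#\Crit$ times, so (d) holds for large $l$.
\medskip

\noindent{\it Step 3: Derivative along a block.}
Put $\eta=r\Lambda^{-P}$, and let $\delta\leq\eta$ be given by Lemma \ref{exact}(b) for $\eta$. Let $[j,k)$ be a non-final block. Then $k$ lies in no bound period. So $x_k$ is farther than $\eta$ from $\Sigma$, and $T_k=[x_k-\delta,x_k+\delta]$ is contained in the interior of $X$. For $j\leq i<k$ let $T_i$ be the component of $f^{-1}(T_{i+1})$ containing $x_i$. All these intervals have length at most $\eta$.

Suppose that some $T_i$ contains a point of $\Sigma$. Then $p(i)\geq P$ and $p(i)>k-i$, so $k$ lies in a bound period, which is impossible. Hence $f$ maps each $T_i$ diffeomorphically onto $T_{i+1}$. Lemma \ref{koebe} gives
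$$|Df^{k-j}(x_j)|\geq2\delta e^{-\gamma(k-j)/2}.$$
This proves (c) for large $L_0$.
\end{proof}

\begin{proof}[Proof in situation {\rm(II)}]
Here $C$ denotes constants depending only on $f$. We have $|D\log|Df(y)||\leq C/d(y)$. Near $c\in\Crit$, $|Df(y)|$ is comparable to $|y-c|^{\ell_c-1}$ and $|f(y)-c_1|$ is comparable to $|y-c|^{\ell_c}$. Fix a small $r\leq\varepsilon/2$. For $y$ with $|y-c|\leq r$ put
$$p(y)=\inf\{p\geq1\colon|f^p(y)-c_p|>r\,d(c_p)\}.$$
Scan the times $0,1,\ldots,n-1$. On reaching a time $j$ with $|x_j-c|\leq r$ for some $c\in\Crit$, create the block $[j,j+l)$ with $l=\min\{p(x_j),n-j\}$, and resume at time $j+l$. The cost of this block is
$$\sigma=\ell_c^{-1}\log D_l,\qquad D_l=|Df^{l-1}(c_1)|.$$

Item (a) holds because $p(y)\to\infty$ as $y\to c$ and $d(c_i)>0$ for $i\geq1$. Item (b) follows from Lemma \ref{slow}. The itinerary of a block is determined by $c$ and by the side of $c$ on which it starts, and this gives (d).

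Let $y$ be the initial point of the block. For $1\leq i<l$, the function $\log|Df|$ varies by at most $Cr$ between $f^i(y)$ and $c_i$. So, up to factors between $C^{-1}e^{-Crl}$ and $Ce^{Crl}$,
$$|f^l(y)-c_l|\asymp|y-c|^{\ell_c}D_l,\qquad|Df^l(y)|\asymp|y-c|^{\ell_c-1}D_l.$$
Since $|f^l(y)-c_l|\leq1$, we get $|y-c|\leq Ce^{Crl-\sigma}$. If the block is not final, then $|f^l(y)-c_l|>r\,d(c_l)=e^{-o(l)}$, and so $|Df^l(y)|\geq e^{\sigma-2Crl-o(l)}$. For $r$ small and $L_0$ large these two estimates give (e) and (c).
\end{proof}

\subsection{The local estimate}\label{slocal}

\begin{prop}\label{local}
For every $\mu\in\M$ and every real $\kappa<\J_\theta(\mu)$ there is an open neighborhood $\mathcal G$ of $\mu$ such that
$$\limsup_{n\to\infty}\frac1n\log|\{x\colon\delta_x^n\in\mathcal G\}|\leq-\kappa.$$
Consequently \eqref{up} holds for the Lebesgue measure with $\J_\theta$ in place of $I$.
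\end{prop}

\begin{proof}
The last assertion follows from the first by compactness. If $\mu\notin\M(f)$, the set in question is empty for small $\mathcal G$ and large $n$. Let $\mu\in\M(f)$. As $\kappa<\J_\theta(\mu)$ is arbitrary, it suffices to obtain the bound $-\kappa+10\gamma\log\Lambda$ for each $\gamma\in(0,1)$.
\medskip

\noindent{\it Step 1: Choice of scales.}
Take $\varepsilon\leq\gamma$ as in Lemma \ref{dual}, and apply Proposition \ref{blocks}. Fix $L_1\geq L_0$ so large that, for large $n$, there are at most $e^{\gamma n}$ families of disjoint intervals of length at least $L_1$ in $[0,n)$. Let $K\geq1/\gamma$ be an integer. We define $L_2<\cdots<L_{K+1}$ inductively.

Given $L_i$, let $\eta_i$ be given by Proposition \ref{blocks}(a) for $L=L_i$. Choose a continuous $\psi_i$ with
$$\log|Df|\leq\psi_i\leq\log\Lambda,\qquad\psi_i=\log|Df|\ \text{ on }\{d\geq\eta_i\}.$$
Let $\phi_i$ be given by Lemma \ref{dual} for $\psi_i$. By \eqref{d1} and Lemma \ref{pressure} there is $C_i\geq1$ such that
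\begin{equation}\label{free}
\sum_{Z\in\mathcal Z_l}\sup_Ze^{S_l(\phi_i-\psi_i)}\leq C_ie^{\gamma l}\quad\text{for all }l\geq1.
\end{equation}
Choose $L_{i+1}>L_i$ with $C_i\leq e^{\gamma L_{i+1}}$. Finally put
$$\mathcal G=\Big\{\nu\in\M\colon\int\phi_id\nu>\kappa\text{ for }1\leq i\leq K\Big\}.$$
This is an open neighborhood of $\mu$. Below, $O(1)$ denotes quantities bounded independently of $x$ and $n$.
\medskip

\noindent{\it Step 2: Estimate along one orbit.}
Let $x\in X_0$ and $\delta_x^n\in\mathcal G$. There is $i\leq K$ such that the blocks with lengths in $[L_i,L_{i+1})$ have total length at most $\gamma n$. Call a non-final block {\it medium} if its length is in this range, and {\it long} if its length is at least $L_{i+1}$.

Let $n'$ be the starting time of the final block, and $n'=n$ if there is none. If the final block has length at least $L_0$, let $\sigma_*$ be its cost and $Y$ the set given by Proposition \ref{blocks}(e). Otherwise put $\sigma_*=0$ and $Y=X$. In both cases
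\begin{equation}\label{Y}
x_{n'}\in Y,\qquad|Y|\leq e^{\gamma n-\sigma_*}.
\end{equation}
Let $F$ be the set of times in $[0,n')$ outside the long blocks, and let $\sigma_{\rm long}$ be the total cost of the long blocks. By Proposition \ref{blocks}(b) and \eqref{d2},
\begin{equation}\label{phi}
n\kappa<S_n\phi_i(x)\leq\sum_{j\in F}\phi_i(x_j)+\sigma_{\rm long}+\sigma_*+O(1).
\end{equation}

If $j\in F$ is not in a medium block, then $\psi_i(x_j)=\log|Df(x_j)|$. A medium block of length $l$ has cost at least $-\varepsilon l$. By Proposition \ref{blocks}(c), the sum of $\log|Df|$ over it is at least $-2\gamma l$, while the sum of $\psi_i$ is at most $l\log\Lambda$. Using Proposition \ref{blocks}(c) also for the long blocks, we get
$$\log|Df^{n'}(x)|\geq\sum_{j\in F}\psi_i(x_j)+\sigma_{\rm long}-(3+\log\Lambda)\gamma n.$$
Together with \eqref{Y} and \eqref{phi} this gives
\begin{equation}\label{one}
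\frac{|Y|}{|Df^{n'}(x)|}\leq e^{-n\kappa+(4+\log\Lambda)\gamma n+O(1)}\exp\sum_{j\in F}(\phi_i-\psi_i)(x_j).
\end{equation}

\noindent{\it Step 3: Summation.}
Group the points $x$ according to $i$, $n'$, $\sigma_*$, the family of long blocks, and the element of $\mathcal Z_{n'}$ containing $x$. The map $f^{n'}$ is injective on each group and maps it into $Y$. So the measure of a group is at most the supremum of \eqref{one} over it.

Fix the first four data and sum over the elements of $\mathcal Z_{n'}$. Each of them is determined by its itineraries on the long blocks and on the maximal intervals in $F$. There are at most $n/L_{i+1}+1$ such intervals. By \eqref{free} and Proposition \ref{blocks}(d), the sum of the suprema of the last factor in \eqref{one} is at most
$$C_i^{\,n/L_{i+1}+1}e^{\gamma n}\leq C_ie^{2\gamma n}.$$
The first four data take $O(ne^{\gamma n})$ values. Altogether
$$|\{x\colon\delta_x^n\in\mathcal G\}|\leq n\,e^{-n\kappa+(7+\log\Lambda)\gamma n+O(1)}.$$
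Since $\log\Lambda\geq1$, this is the required bound.
\end{proof}

\section{Identification of the rate function}

In this section we bound $\I$ from above at post-critical measures and finish the proof of Theorem A. Note that $\I$ is lower semi-continuous, that $0\leq\I\leq G$, and that $\I$ is convex because $G$ is.

\subsection{Closing up critical orbits}

\begin{lemma}\label{tamelem}
A critical point is tame if it is non-flat, or if $f$ is $C^\infty$ near it.
\end{lemma}
\begin{proof}
In the non-flat case $\sup_T|Df|\leq C|f(T)|/|T|$ near $c$, as for the map $x\mapsto|x|^{\ell_c}$. Since $|f(T)|/|T|\leq\Lambda$, this implies \eqref{tame}.

In the $C^\infty$ case fix $k\geq2$. Apply Taylor's formula on a subinterval of $T$ of length $s$, and use the equivalence of norms on polynomials of degree less than $k$. This gives $\sup_T|Df|\leq C_k(|f(T)|/s+s^{k-1})$ for all $0<s\leq|T|$. The choice $s=\min\{|T|,|f(T)|^{1/k}\}$ gives \eqref{tame} with $\gamma=1/k$.
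\end{proof}

\begin{prop}\label{close}
Assume that all critical points are tame. Let $c\in\Crit$ and $\ell\geq1$ satisfy $|f(x)-c_1|=O(|x-c|^\ell)$. Then $\I(\nu)\leq\chi(\nu)/\ell$ for all $\nu\in\mathcal P_c$.
\end{prop}
\begin{proof}
The function $\chi$ is affine and upper semi-continuous, and $\I$ is convex and lower semi-continuous. So we may assume that $\delta_c^n\to\nu$ along a sequence of integers, to which $n$ is restricted from now on.

Fix $\gamma\in(0,1)$, and let $C_\gamma\geq3$ satisfy \eqref{tame} at all critical points. Choose $r>0$ such that \eqref{tame} applies to intervals in $\{d\leq2r\}$ and Lemma \ref{exact}(c) holds for $\gamma/\log C_\gamma$ and $2r$. Choose $\varepsilon\leq\min\{r,\gamma\}$ such that $\log|Df|$ varies by at most $\gamma$ on each interval of length at most $\varepsilon$ in $\{d\geq r\}$. Take $\delta$ from Lemma \ref{exact}(b).

Let $W$ be the component of $f^{-n}([c_n-\delta,c_n+\delta])$ containing $c$, and put $W_j=f^j(W)$. Then $|W_j|\leq\varepsilon$ for $j\leq n$. An endpoint of $W$ in the interior of $X$ is mapped to $c_n\pm\delta$, so $|W_n|\geq\delta$.

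We first bound $|W|$ from below. Take a continuous $\psi\geq\log|Df|$ with $\int\psi\, d\nu\leq\chi(\nu)+\gamma$. The integral of $\psi$ against every invariant measure is non-negative. Hence there is $C$ with $S_l\psi\geq-\gamma l-C$ on $X$ for all $l$, and so
$$\max_{j\leq n}S_j\psi(c_1)\leq n(\chi(\nu)+3\gamma)\quad\text{for large }n.$$
Choose $\rho\leq\delta$ such that $\psi$ varies by at most $\gamma$ on intervals of length $\rho$. If $|y-c_1|\leq\rho e^{-n(\chi(\nu)+4\gamma)}$, then induction gives $|f^j(y)-c_{j+1}|\leq\rho$ for all $j<n$. Therefore
\begin{equation}\label{W}
\log(1/|W|)\leq n(\chi(\nu)+4\gamma)/\ell+O(1).
\end{equation}

Next we bound the derivative on $W$. Put $u_j=|W_{j+1}|/|W_j|\leq\Lambda$, and let $B$ be the set of $j<n$ for which $W_j$ meets $\{d<r\}$. Then $C_\gamma^{\#B}\leq e^{\gamma n+O(1)}$. We have $\sup_{W_j}|Df|\leq e^\gamma u_j$ for $j\notin B$, and $\sup_{W_j}|Df|\leq C_\gamma u_j^{1-\gamma}$ for $j\in B$. Since $\prod_{j<n}u_j=|W_n|/|W|\geq\delta$, we also have $\prod_{j\in B}u_j\geq\delta\Lambda^{-n}$. It follows that
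\begin{equation}\label{markov}
\sup_W\log|Df^n|\leq\log(1/|W|)+(2+\log\Lambda)\gamma n+O(1).
\end{equation}

By Lemma \ref{exact}(a) there is $N$, independent of $n$, with $f^{n+N}(W)=X$. So $W$ contains a fixed point of $f^{n+N}$. The invariant measure on its orbit is within $\gamma+o(1)$ of $\nu$. By \eqref{W} and \eqref{markov}, its Lyapunov exponent is at most $\chi(\nu)/\ell+(6+\log\Lambda)\gamma+o(1)$. Let $n\to\infty$ and then $\gamma\to0$.
\end{proof}

\subsection{End of the proof of Theorem A}
We use the following result of \cite[Sect.2]{CRT}, which does not require non-flatness. If $f$ is topologically exact and has a H\"older continuous derivative and finitely many critical points, then \eqref{low} holds for the Lebesgue measure with $I=\I$.

\begin{proof}[Proof of Theorem A]
This lower bound and Proposition \ref{local} give $\J_\theta\leq\I$ in situations (I) and (II). It remains to prove the opposite inequality, since \eqref{up} with $I=\I$ then follows from Proposition \ref{local}.

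In case (i), Proposition \ref{close} applies with every $\ell$, so $\I=0$ on each $\mathcal P_c$. In case (ii) it gives $\I\leq\chi/\ell_c$ on $\mathcal P_c$. In both cases the convexity of $\I$ and the inequality $\I\leq G$ imply $\I\leq\J_\theta$.

In case (iii) each $\mathcal P_c$ is a single measure at which $G$ vanishes. As $G$ is affine on $\M(f)$, we get $\J_0=G\geq\I$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
The first assertion follows from Theorem A(i), since the infimum defining $\J_0$ is attained. For an $S$-unimodal map as in the statement, all invariant measures have positive Lyapunov exponent \cite[Sect.2.1]{CT2}. An ergodic measure with positive exponent satisfies $h=\chi$ if and only if it is absolutely continuous \cite{Dob}. There is at most one acip \cite{BM}. So $\{G=0\}$ is $\{\ac\}$ or is empty.
\end{proof}

\section{Large deviations with respect to the acip}

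Let $f$ be a topologically exact $C^3$ $S$-unimodal Collet-Eckmann map with a non-flat critical point. By Bruin, Luzzatto and van Strien \cite{BLS}, $f$ induces a Markov map with full branches and bounded distortion on an interval $\Delta$, whose inducing time $R$ has exponential tails. Its unique acip is
$$\ac=\sum_{k\geq0}f^k_*(m|_{\{R>k\}}),$$
where $m$ is a measure on $\Delta$ with density bounded away from $0$ and $\infty$. Some iterate of $f$ maps $\Delta$ onto $X$. Hence there are $C,\beta>0$ such that, for every Borel set $E$ and every $k_0\geq1$,
\begin{equation}\label{tower}
C^{-1}|E|\leq\ac(E)\leq C\sum_{0\leq k<k_0}|f^{-k}(E)|+Ce^{-\beta k_0}.
\end{equation}
So we have to control deviations that begin after a delay $k$ of the order of $n$.

\subsection{Affine rate functions}

\begin{proof}[Proof of Theorem B]
We first note that $\I$ is affine on $\M(f)$. If $c$ is generic for $\ac$, then $\I=G$ by Theorem A(iii), because $h(\ac)=\chi(\ac)$ \cite{Led}. If $c$ is slowly recurrent and generic for an ergodic measure $\nu_c$, then Theorem A(ii) gives
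$$\I(\mu)=G(\mu)-w(\mu)\max\{0,G(\nu_c)-\chi(\nu_c)/\ell_c\}.$$
Here $w(\mu)$ is the weight of $\nu_c$ in the ergodic decomposition of $\mu$, and it is affine in $\mu$.

The lower bound follows from Theorem A and \eqref{tower}. For the upper bound let $\mathcal K\subset\M$ be closed, and put $E_n=\{x\colon\delta_x^n\in\mathcal K\}$. We may assume that $\mathcal K$ meets $\M(f)$, since otherwise $E_n$ is empty for large $n$. Apply \eqref{tower} with $k_0=Kn$, where $K$ is an arbitrarily large integer. It then suffices to show that
\begin{equation}\label{delay}
\limsup\frac1n\log|f^{-k_n}(E_n)|\leq-\inf_{\mathcal K}\I
\end{equation}
along every sequence of $n\to\infty$ and $0\leq k_n<Kn$ for which $n/(k_n+n)$ converges. Call the limit $s$; it is positive. Put
$$\mathcal K_s=\{s\nu+(1-s)\nu'\colon\nu\in\mathcal K\cap\M(f),\ \nu'\in\M(f)\}.$$
This set is compact. Since $\I$ is affine and non-negative, $\inf_{\mathcal K_s}\I\geq s\inf_{\mathcal K}\I$.

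Let $\mathcal N$ be a closed neighborhood of $\mathcal K_s$. For large $n$, every $x\in f^{-k_n}(E_n)$ satisfies $\delta_x^{k_n+n}\in\mathcal N$. By Theorem A, the left side of \eqref{delay} is at most $-s^{-1}\inf_{\mathcal N}\I$. Shrinking $\mathcal N$ and using the lower semi-continuity of $\I$ gives \eqref{delay}.
\end{proof}

\begin{proof}[Proof of Corollary 2]
For almost every non-regular $a$, the map $q_a$ is Collet-Eckmann \cite{AM1} and its critical point is generic for the acip \cite{AM2}. Such a map is at most finitely renormalizable. The support of its acip is a cycle of $p\geq1$ intervals, and $q_a^p$ is topologically exact and unimodal on the interval $T$ of the cycle that contains $0$ \cite{MS}. Theorems A(iii) and B apply to $q_a^p|_T$.

The map $\Pi(\nu)=\frac1p\sum_{j<p}(q_a^j)_*\nu$ is continuous. It sends the invariant measures of $q_a^p|_T$ onto the invariant measures of $q_a$ on the cycle, and it divides $G$ by $p$. For $x\in T$ it sends the empirical mean of length $\lfloor n/p\rfloor$ for $q_a^p$ to within $O(1/n)$ of $\delta_x^n$. The Contraction Principle \cite{DZ} gives the LDP for $q_a$, with rate function $G$, with respect to the restrictions to $T$ of the acip and of the Lebesgue measure.

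By invariance, the LDP holds for the acip on the whole cycle. The Lebesgue measure on the cycle is at least its restriction to $T$, and at most a constant times the acip. So the LDP holds for it as well.
\end{proof}

\subsection{The counterexample}
We let the critical orbit make rare long visits to a fixed point. Each visit is preceded by a stretch of comparable length spent elsewhere. The acip, unlike the Lebesgue measure, sees orbits that start in the middle of a bound period. It therefore detects these visits, but only on their own time scales.

\begin{proof}[Proof of Theorem C]
The proof has four steps.
\medskip

\noindent{\it Step 1: Choice of the parameter.}
Take integers $10\leq k_1<k_2<\cdots$ with $k_{i+1}/k_i\to\infty$. Define a sequence $(e_j)_{j\geq1}$ of symbols $L$ and $R$ as follows. Put $e_1e_2e_3=RLL$. For $j\geq4$, put $e_j=L$ if $j$ is odd and $j\notin\bigcup_i[k_i,5k_i)$, and $e_j=R$ otherwise.

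The word $RLL$ occurs only at the beginning. So the sequence is larger than all its shifts in the parity-lexicographic order, and it is not eventually periodic. By kneading theory \cite{CE,MS} there is $a$ such that the critical orbit of $f=q_a$ satisfies $c_j<0$ exactly when $e_j=L$. This map has no attracting or neutral periodic orbit, and its itineraries separate points. As $RLL$ does not recur, the critical point is non-recurrent.

The map is not renormalizable. Indeed, a renormalization of period $p$ forces the first $p-1$ symbols to repeat with period $p$. For $p\geq4$ the word $RLL$ would recur, for $p=3$ there would be no long runs of $R$, and for $p=2$ we would have $e_3=R$. Hence $f$ is topologically exact on $X=[c_2,c_1]=[1-a,1]$. It is Collet-Eckmann \cite{MS}, so \eqref{tower} applies. Different choices of $(k_i)$ give uncountably many parameters.

Let $\alpha>0$ be the fixed point with itinerary $R^\infty$, and put $\lambda=\log|Df(\alpha)|$. From $c_3<0$ we get $a>7/4$. So $|Df(\alpha)|=\sqrt{1+4a}-1>\sqrt2$, and
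$$\lambda'=\tfrac12(\lambda+\log\sqrt2)<\lambda.$$
Put $\phi(x)=|x-\alpha|$ and $E_n(\varepsilon)=\{x\colon S_n\phi(x)\leq\varepsilon n\}$. We will prove
\begin{align}
\limsup_{n\to\infty}\frac1n\log\ac(E_n(\varepsilon))&\geq-\lambda'\quad\text{for every }\varepsilon>0,\label{C1}\\
\lim_{\varepsilon\to0}\liminf_{n\to\infty}\frac1n\log\ac(E_n(\varepsilon))&\leq-\lambda.\label{C2}
\end{align}
Suppose that the averages $S_n\phi/n$ satisfied an LDP under $\ac$. The rate at $0$ would be at most $\lambda'$ by \eqref{C1}, and at least $\lambda$ by \eqref{C2}. So they satisfy none. By the Contraction Principle, the LDP for the empirical means fails too.
\medskip

\noindent{\it Step 2: Proof of \eqref{C1}.}
Let $k=k_i$ and $n=4k$. Since itineraries separate points, $\delta_{c_k}^n\to\delta_\alpha$ as $i\to\infty$. The continuous function $\psi=\log\max\{|Df|,1\}$ satisfies $0\leq\psi\leq\log4$, and so
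$$S_{5k}\psi(c_1)\leq k\log4+n\lambda+o(n)=2n\lambda'+o(n).$$
Given $\gamma>0$, take $\rho\leq\varepsilon/2$ such that $\psi$ varies by at most $\gamma$ on intervals of length $\rho$. If
$$ax^2\leq\rho\exp(-S_{5k}\psi(c_1)-5k\gamma),$$
then $|x_j-c_j|\leq\rho$ for $1\leq j\leq5k$. For large $i$ this implies $x_k\in E_n(\varepsilon)$. By invariance and \eqref{tower},
$$\ac(E_n(\varepsilon))=\ac(f^{-k}(E_n(\varepsilon)))\geq e^{-n(\lambda'+\gamma)-o(n)}.$$
As $\gamma$ is arbitrary, \eqref{C1} follows.
\medskip

\noindent{\it Step 3: Free times.}
Fix $\tau\in(0,c_3-c_2)$, smaller than the constant $\varepsilon_0$ of Lemma \ref{koebe}, such that $|c_j|\geq3\tau$ for all $j\geq1$. Take $\delta$ from Lemma \ref{exact}(b) for $\tau$. Given $x$ and $j$, put $T_j=X\cap[x_j-\delta,x_j+\delta]$. For $t<j$ let $T_t$ be the component of $f^{-1}(T_{t+1})$ containing $x_t$. All these intervals have length at most $\tau$.

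A time $t\leq j$ is a {\it hit} if $T_t$ meets $\partial X=\{c_1,c_2\}$, or if $t<j$ and $0\in T_t$. The time $j$ is {\it free} for $x$ if there is no hit. We need three facts.
\begin{itemize}
\item[-] If $|x_j|\leq\tau$, then $j$ is free. Indeed, a hit puts a point $c_l$ with $l\geq1$ in $T_j$.
\item[-] The earliest hit $t$ satisfies $t=0$ or $0\in T_t$. Indeed, for $t\geq1$, $c_1\in T_t$ implies $0\in T_{t-1}$, and $c_2\in T_t$ implies $c_1\in T_{t-1}$.
\item[-] For every Borel set $E$ and every $j$,
\begin{equation}\label{dens}
|\{x\colon j\text{ is free for }x\text{ and }x_j\in E\}|\leq|E|/(2\delta).
\end{equation}
\end{itemize}
To see \eqref{dens}, fix $y$ and consider the points $x\in f^{-j}(y)$ for which $j$ is free. Their intervals $T_0$ are pairwise disjoint, and $|Df^j(x)|^{-1}\leq|T_0|/(2\delta)$ by Lemma \ref{koebe}. So the sum of these reciprocals is at most a constant $|X|/(2\delta)$. We normalize the Lebesgue measure so that $|X|=1$, and \eqref{dens} follows.
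\medskip

\noindent{\it Step 4: Proof of \eqref{C2}.}
The lower frequency of $L$ in $(e_j)$ is $1/10$. So every measure in $\mathcal P_c$ gives mass at least $1/10$ to $\{x\leq0\}$. Thus $\delta_\alpha\notin\mathcal P_c$. Since $\delta_\alpha$ is ergodic, $\J_0(\delta_\alpha)=\lambda$.

Fix $\gamma\in(0,1/4)$. By Proposition \ref{local}, for every small $\varepsilon<\gamma\alpha/4$,
\begin{equation}\label{leb}
|E_l(2\varepsilon)|\leq e^{-l(\lambda-\gamma)}\quad\text{for all large }l.
\end{equation}
Fix an integer $K\geq\lambda/\beta$. Let $n=\lfloor\sqrt{k_ik_{i+1}}\rfloor$ with $i$ large, and put $m=\lfloor\gamma n\rfloor$. Let $k<Kn$ and $x_k\in E_n(\varepsilon)$. We claim that some time in $[k,k+m]$ is free for $x$.

Suppose not, and let $t$ be the earliest hit for $j=k+m$. If $t>k$, then $0\in T_t$, so $|x_t|\leq\tau$ and $t$ is free. Hence $t\leq k$. During $[k,k+m]$ the orbit of $x$ then stays within $\tau$ of $m+1$ consecutive points of the critical orbit. Their indices are at most $k+m+2<k_{i+1}$. Since $k_i=o(n)$, at least $m/3$ of them carry the symbol $L$. At those times the orbit of $x$ is negative. So $S_n\phi(x_k)\geq\alpha m/3>\varepsilon n$, a contradiction. This proves the claim.

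If $k+s$ is a free time with $0\leq s\leq m$, then $x_{k+s}\in E_{n-s}(2\varepsilon)$. By \eqref{dens} and \eqref{leb},
$$|f^{-k}(E_n(\varepsilon))|\leq\frac{m+1}{2\delta}e^{-(1-\gamma)(\lambda-\gamma)n}\quad\text{for all }k<Kn.$$
Now \eqref{tower} with $k_0=Kn$ gives
$$\liminf_{n\to\infty}\frac1n\log\ac(E_n(\varepsilon))\leq-(1-\gamma)(\lambda-\gamma).$$
Letting $\varepsilon\to0$ and then $\gamma\to0$ proves \eqref{C2}, and with it Theorem C.
\end{proof}

\end{document}
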